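\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{Blow-up of small solutions to the focusing wave equation below the Strauss exponent in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the focusing equation $u_{tt}-\Delta u=|u|^{p-1}u$ in dimensions $n\ge4$, where neither the nonlinearity nor the fundamental solution has a sign. For every $p>1$ below the Strauss exponent we construct smooth compactly supported data all of whose small multiples blow up, and we determine the order of their lifespan. Hence the Strauss exponent is critical for this equation in every dimension $n\ge2$. The main ingredient is a uniform asymptotic analysis of non-radial solutions of $\Delta\phi=\la^2\phi$ that oscillate rapidly in the angle. Their superpositions in $\la$ form thin layers along the light cone. A finite hierarchy of such layers converts the front of a small wave into a large positive source, to which a local comparison principle and a test function argument apply.
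\end{abstract}

\section{Introduction and main results}

A basic question about the semilinear wave equation
\[
u_{tt}-\Delta u=F(u),\qquad (t,x)\in(0,\infty)\times\R^n,
\]
with $F$ vanishing to order $p>1$ at the origin, is whether small localized data give global solutions. Strauss \cite{Strauss} conjectured that the answer changes at $p_S(n)$, the larger root of $(n-1)p^2-(n+1)p-2$. The two model nonlinearities are $|u|^p$ and $|u|^{p-1}u$.

The existence theory does not distinguish between them, as it uses only the size of $F$ and $F'$. After the work of John \cite{John} for $n=3$ and Glassey \cite{Glassey2} for $n=2$, Georgiev, Lindblad and Sogge \cite{GLS} proved small data global existence for $p_S(n)<p\le\frac{n+3}{n-1}$ in all dimensions; see also Tataru \cite{Tataru}. For $F=|u|^p$, blow-up when $p<p_S(n)$ is due to John \cite{John}, Glassey \cite{Glassey1} and Sideris \cite{Sideris}. The case $p=p_S(n)$ is due to Schaeffer \cite{Schaeffer}, Yordanov and Zhang \cite{YZ} and Zhou \cite{Zhou}. For the corresponding lifespan estimates we refer to \cite{LZ} and the account in \cite{LW}.

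Much less is known about blow-up for the focusing power $|u|^{p-1}u$, which is the usual model in field theory and scattering. If $n\le3$, the fundamental solution is nonnegative. Data with $u(0)=0$ and $u_t(0)\ge0$ then give nonnegative solutions, and the results for $|u|^p$ apply. If $n\ge4$, this reduction is lost. The proofs in \cite{Sideris,YZ,Zhou} integrate the equation against positive weights, and they need $F\ge0$. Levine's concavity method \cite{Levine} applies in all dimensions, but it requires negative energy, which small multiples of fixed data do not have. Takamura's pointwise method \cite{Takamura} works outside the light cone and concerns slowly decaying data. We know of no earlier result showing that $p_S(n)$ is the threshold for the focusing equation in any dimension $n\ge4$.

Section 2 resembles the construction of test functions by Ikeda, Tu and Wang \cite{ITW}, which builds on \cite{YZ,Zhou,ISW,LLTW}. They control non-radial solutions $\phi_\la$ of a parametric elliptic equation by radial barriers, uniformly in $\la$, and deduce estimates for the superpositions
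\[
b_q=\int e^{-\la t}\phi_\la(x)\la^{q-1}\,d\la .
\]
We prove similar estimates for solutions of $\Delta\phi_\la=\la^2\phi_\la$ that oscillate in the angle, but we use the result differently. Multiplied by a power of $t^2-|x|^2$, such a superposition is the wave generated by a source on the light cone, and it serves as a building block of the solution.

The purpose of this paper is to prove the blow-up part of the Strauss conjecture, for all $p<p_S(n)$, for the problem
\begin{equation}\label{eq:PDE}
\begin{cases}
u_{tt}-\Delta u=F(u):=|u|^{p-1}u, & (t,x)\in(0,T)\times\R^n,\\
u(0,x)=\eps f(x),\quad u_t(0,x)=\eps g(x), & x\in\R^n .
\end{cases}
\end{equation}
All functions are real-valued, and $\Box=\partial_t^2-\Delta$.

\begin{defn}\label{def:sol}
Let $f,g\in C_0^\infty(\R^n)$ be supported in $\{|x|\le R\}$. We call $u$ a solution of \eqref{eq:PDE} on $[0,T)$ if $u\in L^{p+1}((0,T')\times\R^n)$ for all $T'<T$, $u=0$ for $|x|>t+R$, and
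\[
\int_0^T\!\!\int_{\R^n}\bigl(u\,\Box\varphi-F(u)\varphi\bigr)\,dx\,dt
=\eps\int_{\R^n}\bigl(g\,\varphi(0,x)-f\,\varphi_t(0,x)\bigr)\,dx
\]
for all $\varphi\in C_0^\infty([0,T)\times\R^n)$. The lifespan $T_\eps$ is the supremum of the $T$ for which a solution exists.
\end{defn}

For $p<p_S(n)$ this class contains the energy solutions with finite speed of propagation, by Sobolev embedding. Solutions are unique by Lemma \ref{lem:unique}. Our main result is the following.

\begin{thm}[Blow-up and lifespan]\label{thm:main}
Let $n\ge4$ and $1<p<p_S(n)$. There exist $f,g\in C_0^\infty(\R^n)$ and constants $c,C>0$ such that, for all sufficiently small $\eps>0$,
\begin{equation}\label{eq:life}
c\,\eps^{-\frac{2p(p-1)}{2+(n+1)p-(n-1)p^2}}\le T_\eps\le C\,\eps^{-\frac{2p(p-1)}{2+(n+1)p-(n-1)p^2}} .
\end{equation}
In particular, $T_\eps<\infty$.
\end{thm}

\begin{rem}
Together with \cite{GLS}, the theorem shows that $p_S(n)$ is the critical exponent of \eqref{eq:PDE}. The new part is the upper bound. The lower bound holds for all data in $C_0^\infty$ and is of a known type \cite{LZ}; we include its short proof. Our data are axisymmetric and have a special angular structure. We make no claim of blow-up for radial data, or at the endpoint $p=p_S(n)$.
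\end{rem}

We outline the proof. On the time scale \eqref{eq:life}, the front of the free wave acts through $F$ as a source on the light cone, whose angular profile we can prescribe approximately. We choose this profile to be large and rapidly oscillating with mean zero. The wave that it generates is then confined to a thin layer, but $F$ of this wave has a nonzero mean. This mean is a second source on the cone, whose profile can again be prescribed, and which is less singular at the vertex. After finitely many steps we reach a positive source that is small for $t<1$ and very large slightly later. Blow-up is then decided in a small region away from the symmetry axis. There the equation has effectively two space dimensions and obeys a comparison principle, as in Keller \cite{Keller}.

The recursion for the degrees of homogeneity of these sources is the one in John's iteration \cite{John}. The idea of producing a prescribed force as the mean of a nonlinear function of fast oscillations is familiar from the control theory of Agrachev and Sarychev \cite{AS} and from convex integration \cite{DS}. The errors are handled by the weighted Strichartz estimate of \cite{GLS}.

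Section 2 gives the uniform asymptotics of $\phi_\la$ and of its superpositions. Section 3 treats thin layers. Theorem \ref{thm:main} is proved in Section 4. The appendix contains the linear estimates and the uniqueness statement.

\paragraph*{Notation.}
We write $r=|x|$, $\om=x/r$, $s=t-r$, $\sigma=t^2-r^2$, and
\[
d=\frac{n-1}2,\qquad q=p+1,\qquad k=d(p-1),\qquad \gamma=p+1-kp,\qquad a_0=dp-1 .
\]
The condition $p<p_S(n)$ means $\gamma>0$, or equivalently $k-1<1/p$. The exponent in \eqref{eq:life} equals $-p(p-1)/\gamma$. Since $n\ge4$, we have $p<2$. We fix a number $b$ with
\[
\max(0,k-1)<b<1/p,\qquad\text{and set}\qquad \fm(\xi)=\min(\xi^{-b},\xi^{-d}),\quad \xi>0 .
\]
The polar angle is $\vartheta=\arccos\om_n$. A function on $\Sp$ is \emph{zonal} if it depends only on $\vartheta$. A function of $(t,x)$ is \emph{axisymmetric} if it depends only on $t$, $x_n$ and $|(x_1,\dots,x_{n-1})|$. Finally, $E$ denotes convolution with the forward fundamental solution of $\Box$.

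\section{Asymptotics of $\phi_\la(x)$ and of the waves generated on the cone}

\subsection{Asymptotics of $\phi_\la(x)$}

For $M\in L^\infty(\Sp)$ and $\la>0$, the function
\[
\phi_\la[M](x)=\int_{\Sp}e^{\la x\cdot\om'}M(\om')\,d\om'
\]
solves $\Delta\phi=\la^2\phi$. With $\mu=\la r$, we remove the growth of the radial solution by setting
\begin{equation}\label{eq:Q}
Q[M](\mu,\om)=\frac{\mu^de^{-\mu}}{(2\pi)^{d}}\,\phi_\la[M](r\om)
=\Bigl(\frac{\mu}{2\pi}\Bigr)^{d}\int_{\Sp}e^{-\mu|\om-\om'|^2/2}M(\om')\,d\om' .
\end{equation}

\begin{lem}\label{lem:phi}
(i) We have $|Q[M]|\le C\|M\|_{L^\infty}\min(1,\mu)^d$.

(ii) Let $A\in C^\infty(\Sp)$ vanish near the poles $\om_n=\pm1$. Let $j\in\{1,2\}$, $0<\theta<1$ and $M=A\cos(j\vartheta/\theta)$. Then, for all $\mu>0$,
\[
\bigl|Q[M](\mu,\om)-e^{-j^2/(2\mu\theta^2)}M(\om)\bigr|\le C\theta^{1/4}\min(1,\mu\theta^2)^d ,
\]
where $C$ depends only on $n$ and $A$.
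\end{lem}

\begin{proof}
The radial solution is a barrier: $|\phi_\la[M]|\le\|M\|_{L^\infty}\phi_\la[1]$. Since the integral of the Gaussian in \eqref{eq:Q} is at most $C(1+\mu)^{-d}$, we obtain (i).

Let $D$ be the difference in (ii). The $l$-th derivative of the Gaussian in the polar angle of $\om'$ is bounded by $C_l(1+\mu)^{l/2}e^{-\mu|\om-\om'|^2/4}$. We integrate by parts repeatedly in this angle, and use also (i). For every $N\ge0$, this bounds $Q[M]$ by the right side of
\begin{equation}\label{eq:D1}
|D|\le C_N\min(1,\mu)^d\,\min\bigl(1,\theta^2(1+\mu)\bigr)^N .
\end{equation}
The explicit exponential term obeys the same bound, so \eqref{eq:D1} holds. If $\mu\le\theta^{-3/2}$, then (ii) follows from \eqref{eq:D1} with $N=d+1$.

Suppose that $\mu>\theta^{-3/2}$. If $A(\om)=0$, then $|A(\om')|\le C|\om-\om'|$, and so $|D|\le C\mu^{-1/2}$. Otherwise we use geodesic normal coordinates $y\in\R^{2d}$ centred at $\om$. In these coordinates
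\begin{gather*}
|\om-\om'|^2=|y|^2+O(|y|^4),\qquad d\om'=(1+O(|y|^2))\,dy,\\
A(\om')=A(\om)+O(|y|),\qquad \vartheta(\om')=\vartheta(\om)+e\cdot y+O(|y|^2),
\end{gather*}
where $|e|=1$. The leading terms give the Fourier transform of a Gaussian, namely $e^{-j^2/(2\mu\theta^2)}M(\om)$. The remainders contribute $O(\mu^{-1/2}+(\mu\theta)^{-1})$. In both cases $|D|\le C\theta^{1/2}$. The geometric mean of this bound and \eqref{eq:D1} with $N=2d$ gives (ii).
\end{proof}

\subsection{Asymptotics of $U_a[M](t,x)$}

For $a\le a_0$ and $M\in L^\infty(\Sp)$, let $S_a[M]$ be the measure on the light cone given by
\[
\langle S_a[M],\varphi\rangle=\int_0^\infty\!\!\int_{\Sp}t^{n-2-a}M(\om)\varphi(t,t\om)\,d\om\,dt ,
\]
and let $U_a[M]=E\,S_a[M]$. At time $t$, the measure $S_a[M]$ has density $t^{-a-1}M$ on the sphere $|x|=t$. We put $\beta=a-d$, so that $\beta\le k-1<b<1<d$, and
\[
G(\xi)=\int_0^\infty e^{-\nu-\xi/(2\nu)}\nu^{-\beta-1}\,d\nu .
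\]

\begin{lem}\label{lem:U}
The distribution $U_a[M]$ is a function supported in $r\le t$. For $r<t$,
\begin{equation}\label{eq:U}
U_a[M]=\frac{c_a}{(2\pi)^d}\,\sigma^{-\beta}\int_0^\infty e^{-\la t}\phi_\la[M](x)\,\la^{d-\beta-1}\,d\la,
\qquad c_a=\frac{2^{\beta-1}}{\Gamma(1-\beta)} ,
\end{equation}
and
\begin{equation}\label{eq:barrier}
|U_a[M]|\le C\|M\|_{L^\infty}\,t^{-a}(t/s)^{b}.
\end{equation}
If $M$ is as in Lemma \ref{lem:phi}(ii), then, with $\xi=s/(r\theta^2)$,
\begin{equation}\label{eq:Uasy}
U_a[M]=c_a(t+r)^{-\beta}r^{-d}\Bigl(G(j^2\xi)M(\om)+O\bigl(\theta^{1/4}\fm(\xi)\bigr)\Bigr).
\end{equation}
Moreover, $G$ is positive and decreasing, and $G\le C\fm$.
\end{lem}

\begin{proof}
Let $\widetilde U$ be the right side of \eqref{eq:U}. The substitution $\nu=\la s$ gives
\[
\widetilde U=c_a(t+r)^{-\beta}r^{-d}\int_0^\infty e^{-\nu}\,Q[M](\nu r/s,\om)\,\nu^{-\beta-1}\,d\nu .
\]
Since $\min(1,y)^d\le\min(y^b,y^d)$ and $\beta<b<d$,
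\[
\int_0^\infty e^{-\nu}\min(1,\nu/\xi)^d\,\nu^{-\beta-1}\,d\nu\le C\fm(\xi).
\]
This gives $G\le C\fm$. By Lemma \ref{lem:phi}(ii), it gives \eqref{eq:Uasy} for $\widetilde U$. By Lemma \ref{lem:phi}(i), it gives $|\widetilde U|\le C\|M\|_{L^\infty}t^{-\beta}r^{-d}\fm(s/r)$. Treating $r\ge t/2$ and $r\le t/2$ separately, we obtain \eqref{eq:barrier} for $\widetilde U$.

It remains to show that $\widetilde U=U_a[M]$. Let $\chi_+^z(y)=y_+^z/\Gamma(z+1)$, and let $\mathcal R_z$ be $\chi_+^z(\sigma)$ restricted to the forward cone. This Riesz distribution is analytic for $\operatorname{Re}z>-d-1$, and the forward fundamental solution is $\frac12\pi^{-d}\mathcal R_{-d}$; see \cite[Section 6.2]{Hormander}. We have
\[
(t-t')^2-|x-t'\om'|^2=\sigma-2t'(t-x\cdot\om') .
\]
For $\operatorname{Re}z>0$ and $r<t$, the beta integral in $t'$ therefore gives
\[
\mathcal R_z*S_a[M]=\Gamma(d-\beta)\,\chi_+^{z+d-\beta}(\sigma)\int_{\Sp}\bigl(2(t-x\cdot\om')\bigr)^{\beta-d}M(\om')\,d\om' .
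\]
Now $\Gamma(d-\beta)y^{\beta-d}=\int_0^\infty e^{-\la y}\la^{d-\beta-1}d\la$ for $y>0$. Hence the right side equals
\[
2\pi^d\,\frac{\Gamma(1-\beta)}{\Gamma(z+d+1-\beta)}\,\sigma^{z+d}\,\widetilde U .
\]
By \eqref{eq:barrier}, this is analytic with values in $L^1_{\rm loc}(\R^{1+n})$ on a neighbourhood of $\{\operatorname{Re}z\ge-d\}$. Continuation to $z=-d$ proves \eqref{eq:U}.
\end{proof}

\section{Thin layers along the light cone}

\subsection{Weighted norms and the effective source}

We work in the truncated cone $\cC=\{r<t<2\}$ and extend functions by zero to $r>t$. Fix $\eta>0$ so small that
\[
\frac1{pq}-\eta>\max\Bigl(0,\frac{k-1}q\Bigr),\qquad b+\eta<\frac1p,\qquad 2q\eta<\gamma .
\]
Define
\[
\|w\|_\pm=\bigl\|\sigma^{\frac1{pq}\pm\eta}\,w\bigr\|_{L^q(\cC)},\qquad X=\{w:\|w\|_-<\infty\}.
\]
Then $L^q(\cC)\subset X$ and $\|w\|_+\le C\|w\|_-$. The next lemma is proved in the appendix.

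\begin{lem}\label{lem:linear}
There is $\varsigma\in(1/2,1)$ such that, for every $\tau>0$ and all $\psi$ supported in $\overline\cC$,
\begin{align}
\|E\psi\|_-&\le C_\tau\|\sigma^{1/q-\tau}\psi\|_{L^{q'}(\cC)},\label{eq:lin1}\\
\|E\psi\|_-&\le C\int_0^2\|\psi(t)\|_{H^{-\varsigma}(\R^n)}\,dt .\label{eq:lin2}
\end{align}
\end{lem}

By H\"older's inequality and \eqref{eq:lin1} with $\tau=(2-p)\eta$,
\begin{equation}\label{eq:bilinear}
|\psi|\le|v|^{p-1}|w|\quad\Longrightarrow\quad\|E\psi\|_-\le C\|v\|_+^{p-1}\|w\|_- .
\end{equation}
In $\cC$ we have $\sigma\simeq st$ and $dx\le t^{n-1}ds\,d\om$. The function $t^{-a}(t/s)^b$ belongs to $X$ for $a\le a_0$, because $b+\eta<1/p$ and
\[
n+1+\frac2p-a_0q=\gamma+\frac{2\gamma}p>2q\eta .
\]
Thus $U_a[M]\in X$ by \eqref{eq:barrier}. By \eqref{eq:U} and dominated convergence,
\begin{equation}\label{eq:cont}
M_i\to M\ \text{boundedly and a.e.}\quad\Longrightarrow\quad U_a[M_i]\to U_a[M]\ \text{in }X .
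\end{equation}

\begin{defn}\label{def:layer}
Let $a\le a_0$ and $M\in L^\infty(\Sp)$. A family of functions $\Phi_\delta\in X$, defined for small $\delta>0$, is an \emph{$(a,M)$-layer} if there are constants $c,C,K>0$ with the following properties. First, with either $\ell=\delta$ or $\ell=\delta t$,
\begin{equation}\label{eq:L1}
|\Phi_\delta|^p\le C\,t^{-a-1}s^{-1}\,\Theta(s/\ell),\qquad \Theta(\xi)=\min(\xi^c,\xi^{-c}).
\end{equation}
Second, for $0<t<2$ and $\varphi\in C^1(\R^n)$,
\begin{equation}\label{eq:L2}
\Bigl|\int_{\R^n}F(\Phi_\delta(t,x))\varphi(x)\,dx-t^{n-2-a}\!\int_{\Sp}M(\om)\varphi(t\om)\,d\om\Bigr|\le C\delta^ct^{-K}\|\varphi\|_{C^1}.
\end{equation}
\end{defn}

A layer is negligible in the weaker norm, but its nonlinear effect survives.

\begin{prop}\label{prop:layer}
If $\Phi_\delta$ is an $(a,M)$-layer, then, as $\delta\to0$,
\[
\|\Phi_\delta\|_+\to0\qquad\text{and}\qquad \|EF(\Phi_\delta)-U_a[M]\|_-\to0 .
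\]
\end{prop}

\begin{proof}
We have $q'=1+1/p$ and $n-1+1/p-(a_0+1)q'=-1+\gamma/p$. Hence \eqref{eq:L1} gives, for $\tau\in\R$ and $t_0\le2$,
\begin{equation}\label{eq:int}
\iint_{\cC\cap\{t<t_0\}}\sigma^{1/p+\tau}|\Phi_\delta|^q\,dx\,dt\le C\int_0^{t_0}\!\!\int_0^t t^{-1+\gamma/p+\tau}s^{-1+\tau}\Theta(s/\ell)\,ds\,dt .
\end{equation}
With $\tau=q\eta$ and $t_0=2$, dominated convergence yields $\|\Phi_\delta\|_+\to0$.

For the second claim we estimate $D_\delta=F(\Phi_\delta)-F(\Phi_{\delta/2})$, first for $t<t_0$ and then for $t\ge t_0$. Take $\tau=-\tau'$ in \eqref{eq:int}, where $0<\tau'<\min(c,\gamma/(4p))$. The integral in $s$ is at most $C\ell^{-\tau'}\le C(\delta t)^{-\tau'}$. By \eqref{eq:lin1},
\begin{equation}\label{eq:near}
\|E(\mathbf 1_{t<t_0}D_\delta)\|_-^{q'}\le C_{\tau'}\,\delta^{-\tau'}t_0^{\gamma/(2p)} .
\end{equation}
Next fix $\varsigma'\in(1/2,\varsigma)$. The trace inequality
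\begin{equation}\label{eq:trace}
\int_{|x|=r}|\varphi|\,dS\le C\|\varphi\|_{H^{\varsigma'}},\qquad 0<r\le2,
\end{equation}
and \eqref{eq:L1} give $\|D_\delta(t)\|_{H^{-\varsigma'}}\le Ct^{-K}$, after increasing $K$. Since $H^n(\R^n)\subset C^1$, \eqref{eq:L2} gives $\|D_\delta(t)\|_{H^{-n}}\le C\delta^ct^{-K}$. By interpolation and \eqref{eq:lin2}, there is $c_1>0$, independent of $\tau'$, such that
\begin{equation}\label{eq:far}
\|E(\mathbf 1_{t\ge t_0}D_\delta)\|_-\le C\delta^{c_1}t_0^{-K}.
\end{equation}
Choose $t_0=\delta^{c_1/(2K)}$, and then choose $\tau'$ small. From \eqref{eq:near} and \eqref{eq:far} we get $\|ED_\delta\|_-\le C\delta^{c_2}$ for some $c_2>0$. Also $EF(\Phi_\delta)\in X$, by \eqref{eq:bilinear}. Therefore $EF(\Phi_{2^{-i}\delta})$ converges in $X$ as $i\to\infty$, to a limit within $C\delta^{c_2}$ of $EF(\Phi_\delta)$. By \eqref{eq:L1} and \eqref{eq:L2}, $F(\Phi_\delta)\to S_a[M]$ as distributions in $\{t<2\}$. So the limit is $U_a[M]$.
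\end{proof}

\subsection{Oscillating layers}

The following lemma is the key step. It shows that an oscillating source of order $a$ can imitate a given source of order $pa-2$. Note that $pa-2<a$ whenever $a\le a_0$, since
\begin{equation}\label{eq:gap}
\frac2{p-1}-a_0=\frac{\gamma}{p-1}>0 .
\end{equation}

\begin{lem}\label{lem:osc}
Let $a\le a_0$, and let $A\in C^\infty(\Sp)$ be zonal and vanish near the poles. Then there are smooth zonal functions $M_\delta$ such that $\Phi_\delta=U_a[M_\delta]$ is a $(pa-2,F(A))$-layer.
\end{lem}

\begin{proof}
Consider
\[
I(\alpha)=\int_0^{2\pi}\!\!\int_0^\infty F\bigl(G(\xi)\cos\zeta+\alpha\,G(4\xi)\cos2\zeta\bigr)\,d\xi\,d\zeta .
\]
Since $\fm^p$ is integrable and $G(4\xi)\le G(\xi)\le C\fm(\xi)$, the function $I$ is $C^1$. We have $I(0)=0$ and
\[
I'(0)=p\int_0^\infty G(\xi)^{p-1}G(4\xi)\,d\xi\int_0^{2\pi}|\cos\zeta|^{p-1}\cos2\zeta\,d\zeta>0 .
\]
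Indeed, $|\cos\zeta|^{p-1}$ is a strictly increasing function of $\cos2\zeta$, and $\cos2\zeta$ has mean zero. Fix $\alpha$ with $I(\alpha)>0$. Then choose $c_*>0$ so that
\[
B(\xi,\zeta)=2^{-\beta}c_ac_*\bigl(G(\xi)\cos\zeta+\alpha\,G(4\xi)\cos2\zeta\bigr)
\]
has the property that the bounded periodic function $\bar B(\zeta)=\int_0^\infty F(B(\xi,\zeta))\,d\xi$ has mean $1$. With $\theta=\delta^{1/2}$, define
\[
M_\delta=c_*\,\delta^{-1/p}A(\om)\bigl(\cos(\vartheta/\theta)+\alpha\cos(2\vartheta/\theta)\bigr).
\]

By \eqref{eq:Uasy}, $|\Phi_\delta|\le C\delta^{-1/p}t^{-\beta}r^{-d}\fm(s/(r\delta))$. Treating $r\ge t/2$ and $r\le t/2$ separately, we find
\[
|\Phi_\delta|\le C\delta^{-1/p}t^{-a}\fm\bigl(s/(\delta t)\bigr).
\]
This is \eqref{eq:L1} with $pa-2$ in place of $a$, with $\ell=\delta t$, and with any $c\le\min(1-bp,\,dp-1)$.

To prove \eqref{eq:L2}, fix $t$ and assume that $\|\varphi\|_{C^1}\le1$. By \eqref{eq:L1}, the region $s\ge\delta^{1/2}t$ contributes $O(\delta^{c/2})$. In the remaining region we use $\xi=s/(r\delta)$ in place of $r$ as a coordinate. There
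\[
dx=\delta t^n\bigl(1+O(\delta^{1/2})\bigr)\,d\xi\,d\om,\qquad \varphi(x)=\varphi(t\om)+O(\delta^{1/2}),
\]
and \eqref{eq:Uasy} gives
\[
F(\Phi_\delta)=\delta^{-1}t^{-ap}\Bigl(F(A(\om))\,F\bigl(B(\xi,\vartheta/\theta)\bigr)+O\bigl(\delta^{1/8}\fm(\xi)^p\bigr)\Bigr).
\]
The variable $\xi$ runs from $0$ to a number larger than $\delta^{-1/2}$. Consequently, for some $c'>0$,
\[
\int_{\R^n} F(\Phi_\delta)\varphi\,dx=t^{n-ap}\int_{\Sp}F(A(\om))\,\bar B(\vartheta/\theta)\,\varphi(t\om)\,d\om+O(\delta^{c'}).
\]
The function $\bar B-1$ has a bounded primitive, and $F(A)$ is $C^1$ and vanishes near the poles. One integration by parts in $\vartheta$ replaces $\bar B$ by $1$, with an error $O(\theta)$. Since $n-ap=n-2-(pa-2)$, this proves \eqref{eq:L2}.
\end{proof}

\subsection{The front of a free wave}

Let $u^0$ solve $\Box u^0=0$ with smooth data $(f,g)$ supported in $\{|x|\le R\}$. We recall the properties of Friedlander's radiation field $u^\infty$; see \cite[Section 6.2]{Hormander}. It is a smooth function on $\R\times\Sp$ that vanishes for $s<-R$, and $|\partial_s^ju^\infty|\le C_j(1+|s|)^{-d-j}$ for all $j\ge0$. Furthermore,
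\begin{align}
|u^0(t,x)|&\le C(1+t)^{-d}(1+|s|)^{-d},&&t\ge0,\label{eq:free1}\\
|u^0(t,x)-r^{-d}u^\infty(s,\om)|&\le Cr^{-d-1}(1+|s|)^{1-d},&& r\ge t/2\ge1 .\label{eq:free2}
\end{align}
The radiation fields of $\partial_tu^0$ and $\partial_{x_n}u^0$ are $\partial_su^\infty$ and $-\om_n\partial_su^\infty$. If $u^0\ne0$, then $u^\infty\ne0$.

With $R'=R+1$, we define the \emph{rescaled front}
\begin{equation}\label{eq:front}
\Phi_\delta(t,x)=\delta^{-d-1/p}\,u^0(t/\delta-R',x/\delta)\,\mathbf 1_{t\ge R'\delta} .
\end{equation}
It is bounded and supported in $s\ge\delta$.

\begin{lem}\label{lem:front}
(i) The family \eqref{eq:front} is an $(a_0,M)$-layer with $M(\om)=\int_\R F(u^\infty(s,\om))\,ds$.

(ii) For every real polynomial $P$ there are axisymmetric data $f,g\in C_0^\infty(\R^n)$ for which $M=F(P(\om_n))$.
\end{lem}

\begin{proof}
(i) By \eqref{eq:free1}, $|\Phi_\delta|\le C\delta^{-1/p}t^{-d}(s/\delta)^{-d}\mathbf 1_{s\ge\delta}$. This gives \eqref{eq:L1} with $\ell=\delta$ and $c\le dp-1$. In particular, both terms on the left of \eqref{eq:L2} are $O(\|\varphi\|_{C^1})$, so \eqref{eq:L2} is trivial for $t\le\delta^{1/4}$. Let $t>\delta^{1/4}$. The region $s\ge\delta^{1/2}$ contributes $O(\delta^{c/2})$. For $\delta\le s\le\delta^{1/2}$ we have $r=t(1+O(\delta^{1/4}))$, and \eqref{eq:free2} gives
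\[
F(\Phi_\delta)=\delta^{-1}t^{-dp}\Bigl(F\bigl(u^\infty(s/\delta-R',\om)\bigr)+O\bigl(\delta^{1/4}(s/\delta)^{-dp}\bigr)\Bigr).
\]
Integration in the variable $s/\delta$ yields \eqref{eq:L2}, since $n-1-dp=n-2-a_0$.

(ii) Write $P(y)=\sum_{i\le L}p_iy^i$, with $L$ so large that $(d+L)(p-1)>1$. Let $\mathcal V$ be the space of all functions $\chi=\partial_s^Lv^\infty$, where $v$ is a radial free wave with $C_0^\infty$ data. This space is nonzero and invariant under translations.

We claim that $\int F(\chi)\,ds\neq0$ for some $\chi\in\mathcal V$. Suppose not, and take $0\ne\chi\in\mathcal V$. Differentiating the functional at $\chi$ in the direction of a translate of $\chi$, we obtain
\[
\int_\R|\chi(s)|^{p-1}\chi(s-s')\,ds=0\qquad\text{for all }s'\in\R .
\]
The function $|\chi|^{p-1}$ is integrable, and its Fourier transform is positive at the origin. Hence $\widehat\chi$ vanishes near the origin. This is impossible for a nonzero $L^2$ function supported in a half-line, and the claim follows.

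Since $F$ is odd and homogeneous, we may normalize $v$ so that $\int F(\chi)\,ds=1$. The free wave
\[
u^0=\sum_{i\le L}p_i(-\partial_{x_n})^i\partial_t^{L-i}v
\]
is axisymmetric and has $C_0^\infty$ data. Its radiation field is $P(\om_n)\chi(s)$, so that $M=F(P(\om_n))$.
\end{proof}

\section{Proof of the main theorem}

\subsection{A solution of the equation with a large negative force}

For $\Phi,W\in X$ and a bounded function $h$ on $\cC$, define the defect
\[
\cD(\Phi,W)=\Phi+E\bigl(F(W)-h\bigr)-W\in X .
\]

\begin{lem}\label{lem:fixed}
There is $\kappa>0$, depending only on $n$ and $p$, with the following property. If
\begin{equation}\label{eq:adm}
\|W\|_+<\kappa\qquad\text{and}\qquad\|\cD(\Phi,W)\|_-<\kappa ,
\end{equation}
then the equation
\begin{equation}\label{eq:forced}
\underline u=\Phi+E\bigl(F(\underline u)-h\bigr)
\end{equation}
has a solution $\underline u\in X$. It is axisymmetric if $\Phi$, $W$ and $h$ are.
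\end{lem}

\begin{proof}
Writing $\underline u=W+v$, we must solve
\[
v=\cD(\Phi,W)+E\bigl(F(W+v)-F(W)\bigr).
\]
By \eqref{eq:bilinear}, the right side has Lipschitz constant at most $C\kappa^{p-1}$ on the ball $\|v\|_-\le2\kappa$. For small $\kappa$ it is therefore a contraction of this ball. The iteration starting from $v=0$ preserves axisymmetry.
\end{proof}

\begin{prop}\label{prop:forced}
Let $\Lambda>0$. Let $\Psi\ge0$ be continuous, compactly supported in $\{t<2\}$, and positive at some point with $r=t>1$. Then there are $\rho>0$, a bounded radial function $h\ge0$ supported in $\{t\ge1,\ s\ge\rho\}$, and axisymmetric data $f,g\in C_0^\infty(\R^n)$ such that
\begin{equation}\label{eq:hlarge}
\iint h\Psi\,dx\,dt>\Lambda
\end{equation}
and such that, for all small $\delta$, equation \eqref{eq:forced} with $\Phi$ equal to the rescaled front \eqref{eq:front} has an axisymmetric solution in $X$.
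\end{prop}

\begin{proof}
Call a pair $(\Phi,W)$ of axisymmetric elements of $X$ \emph{admissible} if it satisfies \eqref{eq:adm}. Define $a_{j+1}=pa_j-2$, starting from $a_0$. By \eqref{eq:gap},
\[
a_j=\frac{2-p^j\gamma}{p-1}\to-\infty\qquad\text{as }j\to\infty .
\]

\emph{Step 1: the choice of $h$.} Let $J$ be so large that $m=-a_J-1\ge0$. By \eqref{eq:lin2} and \eqref{eq:trace},
\[
\|E(\mathbf 1_{t<1}S_{a_J}[1])\|_-\le C_1 ,
\]
where $C_1$ does not depend on $J$. Put $\kappa'=\kappa/(2C_1)$. The pairing $\langle\mathbf 1_{t\ge1}S_{a_J}[\kappa'],\Psi\rangle$ tends to infinity with $m$. We fix $J$ so that it exceeds $\Lambda$, and set
\[
h=\kappa'\,t^m\rho^{-1}\,\mathbf 1_{\{t\ge1,\ \rho\le s\le2\rho\}} .
\]
As $\rho\to0$, $h$ converges to $\mathbf 1_{t\ge1}S_{a_J}[\kappa']$ weakly at each time, and it is bounded in $L^\infty_tH^{-\varsigma'}$ by \eqref{eq:trace}. By Rellich's theorem it converges in $L^1((0,2);H^{-\varsigma})$. So we can fix $\rho$ such that \eqref{eq:hlarge} holds and $\|U_{a_J}[\kappa']-Eh\|_-<\kappa$. Then the pair $(U_{a_J}[\kappa'],0)$ is admissible.

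\emph{Step 2: replacing a source by a layer.} Suppose that $(U_a[M],W)$ is admissible and that $\Phi_\delta$ is an axisymmetric $(a,M)$-layer. We claim that $(\Phi_\delta,W+\Phi_\delta)$ is admissible for all small $\delta$. Indeed,
\begin{align*}
\cD(\Phi_\delta,W+\Phi_\delta)-\cD(U_a[M],W)
={}&EF(\Phi_\delta)-U_a[M]\\
&+E\bigl(F(W+\Phi_\delta)-F(W)-F(\Phi_\delta)\bigr).
\end{align*}
Because $1<p\le2$, we have $|F(x+y)-F(x)-F(y)|\le C|x|^{p-1}|y|$ for all real $x,y$. By \eqref{eq:bilinear}, the last term has norm at most $C\|\Phi_\delta\|_+^{p-1}\|W\|_-$ in $X$. Proposition \ref{prop:layer} now shows that the whole difference tends to zero in $X$, and that $\|W+\Phi_\delta\|_+\to\|W\|_+$. The inequalities \eqref{eq:adm} are strict, so the claim follows.

\emph{Step 3: descent from $J$ to $0$.} We show that for each $j=J,\dots,0$ there is an admissible pair $(U_{a_j}[M_j],W_j)$ with $M_j$ smooth and zonal. For $j=J$ this is Step 1. Suppose that it holds for $j+1$. The continuous function $F^{-1}(M_{j+1})$ is a bounded a.e.\ limit of smooth zonal functions that vanish near the poles. By \eqref{eq:cont}, the pair $(U_{a_{j+1}}[F(A)],W_{j+1})$ is admissible for one such function $A$. Lemma \ref{lem:osc} provides an $(a_{j+1},F(A))$-layer of the form $U_{a_j}[M_\delta]$. By Step 2, we may fix a small $\delta$ and take
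\[
M_j=M_\delta,\qquad W_j=W_{j+1}+U_{a_j}[M_\delta] .
\]

\emph{Step 4: the data.} By the Weierstrass theorem and \eqref{eq:cont}, there is a polynomial $P$ such that $(U_{a_0}[F(P(\om_n))],W_0)$ is admissible. Choose $(f,g)$ by Lemma \ref{lem:front}(ii). The rescaled front is then an $(a_0,F(P(\om_n)))$-layer. By Step 2, the pair $(\Phi_\delta,W_0+\Phi_\delta)$ is admissible for all small $\delta$. Lemma \ref{lem:fixed} completes the proof.
\end{proof}

\subsection{The upper bound}

Let $y=(y_1,y_2)$, where $y_1=|(x_1,\dots,x_{n-1})|$ and $y_2=x_n$. Set
\[
\cK=\Bigl\{(t,x):\ t>1-\frac1{2n},\ \ |y-(1,0)|<1+\frac1{2n}-t\Bigr\}.
\]
In the variables $(t,y)$ this is a backward light cone of height $1/n$, on which $y_1\ge3/4$. It contains the points with $t=y_1=1+\frac1{8n}$ and $y_2=0$, which lie on the cone $r=t$. Fix $0\le\psi\in C_0^\infty(\cK)$ that is positive at one of these points, and let $\Psi=\psi^{2p'}$. Then $|\Box\Psi|\le C\Psi^{1/p}$. By Young's inequality, there is $\Lambda>0$ such that
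\begin{equation}\label{eq:young}
\iint w\,\Box\Psi\,dx\,dt\le2^{1-p}\iint w^p\Psi\,dx\,dt+\Lambda\qquad\text{for all }0\le w\in L^p(\cK).
\end{equation}
Let $h$, $\rho$, $f$ and $g$ be given by Proposition \ref{prop:forced}.

Given a small $\eps$, define $\delta$ by
\[
\eps=\delta^{\frac{\gamma}{p(p-1)}}=\delta^{\frac2{p-1}-d-\frac1p} .
\]
We show that $T_\eps\le2/\delta$, which is the upper bound in \eqref{eq:life}. Suppose not, and let $u_\eps$ be a solution on $[0,T)$ with $T>2/\delta$. Then
\[
u(t,x)=\delta^{-2/(p-1)}u_\eps(t/\delta-R',x/\delta)\,\mathbf 1_{t\ge R'\delta}
\]
belongs to $L^q(\cC)$ and satisfies $u=\Phi_\delta+EF(u)$, with $\Phi_\delta$ as in \eqref{eq:front}. By Lemma \ref{lem:unique}, $u$ is axisymmetric. Let $\underline u$ be the solution from Proposition \ref{prop:forced}. The difference $w=u-\underline u$ satisfies
\begin{equation}\label{eq:w}
w=E\bigl(F(u)-F(\underline u)+h\bigr).
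\end{equation}
The function $Eh$ vanishes in the past set $\{t<1\}\cup\{s<\rho\}$. By Lemma \ref{lem:unique}, so does $w$. On the rest of $\cC$ the weight $\sigma$ is bounded below. Since $F$ is increasing, it follows that $w\in L^q(\cK)$ and
\[
\Box w=Vw+h,\qquad 0\le V\in L^{q/(p-1)}(\cK).
\]
Here $V=(F(u)-F(\underline u))/w$ where $w\neq0$, and $V=0$ elsewhere.

We claim that $w\ge0$ in $\cK$. The function $\widetilde w=y_1^{(n-2)/2}w$ of the variables $(t,y)$ satisfies
\[
(\partial_t^2-\Delta_y+n^2)\widetilde w=\widetilde V\widetilde w+y_1^{(n-2)/2}h,\qquad
\widetilde V=V+n^2-\frac{(n-2)(n-4)}{4y_1^2}\ge0 .
\]
The forward fundamental solution of the operator on the left is
\[
\mathcal G(t,y)=\frac{\cos\bigl(n\sqrt{t^2-|y|^2}\bigr)}{2\pi\sqrt{t^2-|y|^2}}\,\mathbf 1_{|y|<t} .
\]
It is nonnegative for $t\le1/n$ and belongs to $L^{3/2}_{\rm loc}$. Since $\widetilde w=0$ for $t<1$ and $h\ge0$, the negative part of $\widetilde w$ obeys
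\[
\widetilde w_-\le\mathcal G*(\mathbf 1_\cK\widetilde V\widetilde w_-)\qquad\text{in }\cK .
\]
Suppose that $\widetilde w_-=0$ in $\cK$ for $t<t_1$, and let $\cK'=\cK\cap\{t_1<t<t_1+\tau\}$. Young's convolution inequality with the exponent $q/2<3/2$ gives
\[
\|\widetilde w_-\|_{L^q(\cK')}\le\|\mathcal G\|_{L^{q/2}(\{t<\tau\})}\,\|\widetilde V\|_{L^{q/(p-1)}(\cK)}\,\|\widetilde w_-\|_{L^q(\cK')} .
\]
For small $\tau$, independent of $t_1$, this forces $\widetilde w_-=0$ in $\cK'$. The claim follows after finitely many steps.

For $w\ge0$ we have $F(\underline u+w)-F(\underline u)\ge2^{1-p}w^p$, whatever the sign of $\underline u$. Hence \eqref{eq:w} gives
\[
\Box w\ge2^{1-p}w^p+h\qquad\text{in }\cK .
\]
We conclude by the test function argument of \cite{MP}. Testing against $\Psi$ and using \eqref{eq:young}, we obtain $\iint h\Psi\,dx\,dt\le\Lambda$. This contradicts \eqref{eq:hlarge} and proves the upper bound.

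\subsection{The lower bound}

Let $f,g\in C_0^\infty(\R^n)$ be arbitrary, and let $h=0$. By Lemma \ref{lem:front}(i) and Proposition \ref{prop:layer}, the norms $\|\Phi_\delta\|_+$ and $\|EF(\Phi_\delta)\|_-$ stay bounded as $\delta\to0$. For a small fixed $c_0>0$, we have
\[
\cD(c_0\Phi_\delta,c_0\Phi_\delta)=c_0^p\,EF(\Phi_\delta),
\]
so \eqref{eq:adm} holds with $\Phi=W=c_0\Phi_\delta$. Lemma \ref{lem:fixed} gives a solution of $u=c_0\Phi_\delta+EF(u)$ in $X$. The iteration preserves support in $\{t\ge R'\delta,\ s\ge\delta\}$, and so $u\in L^q(\cC)$. Undoing the scaling, we obtain a solution of \eqref{eq:PDE} on $[0,2/\delta-R')$ with $\eps=c_0\delta^{\gamma/(p(p-1))}$. This proves the lower bound in \eqref{eq:life} and completes the proof of Theorem \ref{thm:main}. \qed

\begin{rem}
The number $J$ of angular scales tends to infinity as $p\uparrow p_S(n)$. At $p=p_S(n)$ we have $\gamma=0$, the sequence $a_j$ is constant, and the construction gives nothing.
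\end{rem}

\appendix

\section{Linear estimates and uniqueness}

We use the following theorem of Georgiev, Lindblad and Sogge \cite[Theorem 1.2]{GLS}. Assume that
\[
2\le q\le\frac{2(n+1)}{n-1},\qquad \gamma_1<n\Bigl(\frac12-\frac1q\Bigr)-\frac12,\qquad \gamma_2>\frac1q .
\]
Then, for all $\psi$ supported in $\{t-|x|\ge1\}$,
\begin{equation}\label{eq:GLS}
\|\sigma^{\gamma_1}E\psi\|_{L^q(\R^{1+n})}\le C\|\sigma^{\gamma_2}\psi\|_{L^{q'}(\R^{1+n})} .
\end{equation}
For $q=p+1$, the condition on $\gamma_1$ reads $\gamma_1<(k-1)/q$.

\begin{proof}[Proof of Lemma \ref{lem:linear}]
Take $\gamma_1=\frac{k-1}q-\frac\tau4$ and $\gamma_2=\frac1q+\frac\tau4$. For dyadic $L\le1$, let $\psi_L$ be the restriction of $\psi$ to $\{L\le s<2L\}$. We apply \eqref{eq:GLS} to $\psi_L(Lt,Lx)$. Since
\[
2(\gamma_1-\gamma_2)+2-(n+1)\Bigl(1-\frac2q\Bigr)=-\tau ,
\]
and since $\sigma\le8L$ on the support of $\psi_L$, we obtain
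\[
\|\sigma^{\gamma_1}E\psi_L\|_{L^q}\le CL^{-\tau}\|\sigma^{\gamma_2}\psi_L\|_{L^{q'}}\le CL^{\tau/4}\|\sigma^{1/q-\tau}\psi\|_{L^{q'}} .
\]
In $\cC$ we have $\sigma^{1/(pq)-\eta}\le C\sigma^{\gamma_1}$. Summation over $L$ gives \eqref{eq:lin1}.

Let $q_*=2(n+1)/(n-1)$. The operator $\varphi\mapsto|\nabla|^{-1}\sin(t|\nabla|)\varphi$ maps $H^{-1}(\R^n)$ into $L^2((0,2)\times\R^n)$. It also maps $H^{-1/2}(\R^n)$ into $L^{q_*}((0,2)\times\R^n)$. This follows from Strichartz's inequality \cite{Strichartz} at high frequencies and from Bernstein's inequality at low frequencies. Since $2<q<q_*$, interpolation shows that it maps $H^{-\varsigma}$ into $L^q((0,2)\times\R^n)$ for some $\varsigma\in(1/2,1)$. Duhamel's formula and the inclusion $L^q(\cC)\subset X$ give \eqref{eq:lin2}.
\end{proof}

We call an open set $\mathcal O\subset\cC$ a \emph{past set} if it contains every point of $\cC$ that lies in the backward light cone of a point of $\mathcal O$.

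\begin{lem}\label{lem:unique}
Let $\mathcal O$ be a past set, and let $u_1,u_2\in X$ satisfy
\[
u_1-u_2=E\bigl(F(u_1)-F(u_2)\bigr)\qquad\text{in }\mathcal O .
\]
Then $u_1=u_2$ in $\mathcal O$.
\end{lem}

\begin{proof}
Suppose that $u_1=u_2$ in $\mathcal O\cap\{t<t_1\}$, which is trivial for $t_1=0$. Let $\mathbf 1$ be the indicator function of $\mathcal O\cap\{t_1<t<t_1+\tau\}$. By finite speed of propagation and \eqref{eq:bilinear},
\[
\|\mathbf 1(u_1-u_2)\|_-\le C\,\bigl\|\mathbf 1(|u_1|+|u_2|)\bigr\|_+^{p-1}\,\|\mathbf 1(u_1-u_2)\|_- .
\]
By absolute continuity of the integral, the coefficient on the right is less than $1$ for small $\tau$, uniformly in $t_1$. Finitely many steps cover $\mathcal O$.
\end{proof}

After a time translation and a rescaling, Lemma \ref{lem:unique} also gives the uniqueness of the solutions in Definition \ref{def:sol}.

\end{document}
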